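\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf \Large Algebraic Bodies, Variable Coefficient Media and Quadrature Identities in Higher Dimensions}

\vspace{5mm}
Abstract
\end{center}

\begin{quote}
Polynomial images of the disc satisfy finite quadrature identities both for harmonic functions and for elliptic equations of the Calogero-Moser type. We find counterparts of these domains in $\mathbb R^n$. Every point multipole of positive mass is the exterior field of a homogeneous algebraic body, a core surrounded by finitely many shells. The body is given in closed form and has quadrature identities in all such media at once. Conversely, every semialgebraic step density with finite quadrature identities for polyharmonic polynomials of all orders has its moments given by the same trace formula. In odd dimensions, under a non-degeneracy condition at the nodes, we describe all bodies with this property, and the ball is the only one with connected boundary. The last statement fails in every even dimension.
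\end{quote}

\section{Introduction}

A multipole source in a plane Hele-Shaw cell produces a polynomial image of the disc. Loutsenko \cite{L} found that the same domains have finite quadrature identities in non-homogeneous media related to the dihedral Calogero-Moser systems. His construction rests on conformal maps, and its extension to space in \cite{LY} is confined to balls. Even for the Laplace equation, explicit quadrature domains in higher dimensions are scarce. The examples of \cite{K}, \cite{EL}, \cite{KL} are bodies of revolution in $\mathbb R^4$, and those of \cite{EL} are not algebraic. To our knowledge, apart from combinations of balls, no algebraic body in $\mathbb R^3$ with finitely many non-zero harmonic moments has been written down.

We replace the conformal map by a polynomial equation for the radius. This gives an explicit algebraic solution of the inverse potential problem for every point multipole of positive mass, in every dimension (Theorem 1). We then show that the construction accounts for all step densities having the property found in \cite{L}, formulated for polyharmonic functions (Theorems 2 and 3).

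The bodies of Theorem 1 have cavities, and their identities hold for polynomials, not for functions with singularities in the cavities. We do not classify algebraic domains that have a quadrature identity for harmonic functions only.

Summing over the intersections of a line with a hyperbolic surface is the device of Arnold \cite{A} and Givental \cite{Gi}, who used it for interior potentials. Vassiliev \cite{V} showed that the exterior attraction of generic hyperbolic layers of degree at least three is not algebraic when $n\ge3$. Our converse uses the Riesz potential of Gustafsson and Putinar \cite{GP} and an identity of Kounchev and Render \cite{KR}.

Section 2 defines the quadrature identities. The trace formula is introduced in Section 3 and applied to the inverse problem in Section 4. The converse is proved in Section 5. Its geometric consequences occupy Sections 6 and 7, and Section 8 lists what remains open.

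\section{Quadrature Identities in Variable Media}

Throughout, $n\ge2$, $q(x)=x\cdot x$, and $S$ is the unit sphere, with area element $d\omega$ and area $\sigma$. The symbol $h_k$ denotes a homogeneous harmonic polynomial of degree $k$. A {\it point functional} at $a$ is a map $\phi\mapsto(Q\phi)(a)$, where $Q$ is a differential operator with constant coefficients.

Suppose multipole sources fill a domain $\Omega$ in an initially empty medium of permeability $\kappa$ and porosity $\eta$. The conservation laws \cite{L}, \cite{LY} then express $\int_\Omega\eta\phi\,dx$, for solutions of $\nabla\cdot(\kappa\eta\nabla\phi)=0$, as a sum of point functionals at the sources.

In the integrable media of \cite{L}, $\eta=1$ and $\phi=Th$, where $h$ is harmonic and the intertwining operator $T$ has polynomial coefficients. Call $\phi$ {\it $m$-harmonic} if $\Delta^m\phi=0$. Multiplication by a coordinate raises $m$ by at most one. Hence, for any such $T$ and any polynomial $\eta$, the function $\eta Th$ is $m$-harmonic with $m$ independent of $h$. This suggests a definition that covers all these media together.

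\medskip\noindent{\bf Definition.} A linear functional on polynomials is {\it universal} with nodes $a_1,\dots,a_N\in\mathbb R^n$ if, for every $m$, its restriction to $m$-harmonic polynomials is a sum of point functionals at the nodes.

\medskip
A {\it step density} $\chi$ is a real linear combination of indicator functions of bounded semialgebraic sets. It is called universal if $\phi\mapsto\int\chi\phi\,dx$ is universal. A set is called universal if its indicator function is.

The $m$-harmonic polynomials are spanned by $|x|^{2j}h_k$ with $j<m$. So a functional $\Lambda$ is universal with the single node $0$ exactly when
\begin{equation}\label{one}
\text{for each $m$,}\qquad \Lambda(|x|^{2m}h_k)=0\quad\text{for all large $k$.}
\end{equation}

For a step density $\chi$, choose a real square-free polynomial $F$ such that $\chi$ is locally constant off
$$X=\{x\in\mathbb C^n:F(x)=0\}.$$
The boundary $\partial\chi$ is an $(n-1)$-cycle in $X$. By the Stokes theorem, $\Lambda(\phi)=\int\chi\phi\,dx$ satisfies
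\begin{equation}\label{stokes}
\Lambda\big(\partial_i(F\psi)\big)=0\qquad\text{for all $i$ and all polynomials $\psi$.}
\end{equation}

\noindent{\bf Lemma 1.} {\it If $\chi$ is universal, then $\int\chi\phi\,dx=\sum_j\Lambda_j(\phi)$, where $\Lambda_j$ is universal with the single node $a_j$ and satisfies (\ref{stokes}). This decomposition is unique.}

\medskip\noindent{\it Proof.} We first show that if a sum of point functionals at distinct points annihilates the $m$-harmonic polynomials, then so does each term.

Applied to $e^{\xi\cdot x}$, the sum gives $\sum_je^{\xi\cdot a_j}P_j(\xi)$ with polynomials $P_j$. It annihilates the $m$-harmonic polynomials exactly when this power series is divisible by $q(\xi)^m$. Suppose the highest power of $q$ dividing all $P_j$ is $q^l$, with $l<m$. Then $\sum_je^{\xi\cdot a_j}P_j/q^l$ vanishes on the cone $q=0$. On a generic line in the cone the exponents are distinct, so every $P_j/q^l$ vanishes on the cone. This contradicts the choice of $l$.

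The terms at $a_j$ for different $m$ are therefore uniquely determined and compatible, and they define $\Lambda_j$. On $m$-harmonic $\psi$, the map $\psi\mapsto\Lambda_j(\partial_i(F\psi))$ is a point functional at $a_j$. The sum of these maps is zero, so each is zero. $\Box$

\section{Radial Polynomials, Trace Formula}

A {\it radial polynomial} is
$$
G(\omega,r)=r^d+b_1(\omega)r^{d-1}+\dots+b_d(\omega),\qquad \deg b_j<j,
$$
where the $b_j$ are complex polynomials on the sphere. Let $r_1(\omega),\dots,r_d(\omega)$ be its roots and put $p_s=\sum_ir_i^s$. Define
$$
\Lambda_G(\phi)=\int_S\sum_{i=1}^d\int_0^{r_i(\omega)}\phi(r\omega)\,r^{n-1}dr\,d\omega .
$$
Integration in $r$ gives the trace formula
\begin{equation}\label{trace}
\Lambda_G(|x|^{2m}h_k)=\frac1s\int_Sp_sh_k\,d\omega,\qquad s=n+2m+k .
\end{equation}

The power sum $p_s$ is a polynomial in the $b_j$ of weight $s$, and $\deg b_j\le j(1-1/d)$. Hence
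\begin{equation}\label{deg}
\deg p_s\le s(1-1/d).
\end{equation}
So (\ref{trace}) vanishes for $k>(d-1)(n+2m)$. By (\ref{one}), {\it $\Lambda_G$ is universal with the single node $0$.}

The points $r_i(\omega)\omega$, $\omega\in S$, counted with multiplicity and oriented by $S$, form a semialgebraic cycle $v_G$ in $\mathbb C^n$. It is closed because the unordered set of roots depends continuously on $\omega$. For a polynomial $(n-1)$-form $\beta$ with $d\beta=\phi\,dx$, we have
$$\int_{v_G}\beta=\Lambda_G(\phi).$$
It suffices to check this for $\beta=\big(\int_0^1\phi(tx)t^{n-1}dt\big)\,\iota_xdx$, where it is immediate.

Put $G^-(\omega,r)=(-1)^dG(-\omega,-r)$. The antipodal map has degree $(-1)^n$, so
\begin{equation}\label{sign}
v_{G^-}=(-1)^nv_G,\qquad \Lambda_{G^-}=(-1)^n\Lambda_G .
\end{equation}

We call $G$ {\it hyperbolic} if its roots are real and non-zero for all $\omega\in S$. In that case order the roots and let $\Omega_i$ be the starlike body bounded by the surface $r_i(\omega)\omega$. Then $\Lambda_G$ is integration against the step density
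$$
\chi_G=\sum_i(\operatorname{sign}r_i)^n\,1_{\Omega_i}.
$$
If all roots are positive, $\chi_G$ is an integer density on a solid body. It is a spatial analog of the multi-sheeted algebraic domains of \cite{GT}.

For odd $n$, roots of opposite signs produce shells. Take $G=r^2-\alpha r-\beta-\epsilon\omega_1$ with $\alpha>0$ and $0<\epsilon<\min(\beta,\alpha^2/2)$. Then $\chi_G$ is the indicator function of the connected shell
$$
|x|\,\big||x|^2-\beta\big|<\alpha|x|^2+\epsilon x_1 .
$$
Since $\deg p_s\le s/2$, its harmonic moments of degree greater than $n$ vanish.

\section{Construction of Algebraic Bodies}

On harmonic polynomials, any real point functional at $0$ has the form
\begin{equation}\label{data}
h\mapsto Mh(0)+\sum_{k=1}^K\int_SY_kh\,d\omega,
\end{equation}
where $Y_k$ is a real spherical harmonic of degree $k$. We may take $K\ge1$.

\medskip\noindent{\bf Theorem 1.} {\it Let $M>0$ and let $Y_1,\dots,Y_K$ be arbitrary. Put $d=K+n$ and
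$$
\rho_1=\Big(\frac{nM}{\sigma d}\Big)^{1/n},\qquad \rho_i=iL,\qquad \tau_i=(\rho_i^n-\rho_1^n)^{1/n}\qquad(2\le i\le d),
$$
$$
G(\omega,r)=\prod_{i=1}^d(r-\rho_i)-\sum_{k=1}^KY_k(\omega)\,r^{K-k}.
$$
For all large $L$, the set
$$
\Omega=\{0\}\cup\Big\{x\ne0:\ G\Big(\frac x{|x|},|x|\Big)\prod_{i=2}^d(|x|-\tau_i)<0\Big\}
$$
consists of a starlike core and $d-1$ shells with smooth algebraic boundaries. It is universal with the single node $0$, and $\int_\Omega h\,dx$ equals (\ref{data}) for every harmonic polynomial $h$.}

\medskip\noindent{\it Proof.} We first locate the roots. For $i\ge2$ put $\delta_i=(\rho_i-\tau_i)/2$, which is of order $L^{1-n}$. At $r=\rho_i\pm\delta_i$, the product in $G$ takes values of opposite signs and of order $L^{d-n}$, while the sum is $O(L^{d-n-1})$. At $r=\rho_1\pm\rho_1/2$, the product takes values of opposite signs and of order $L^{d-1}$, while the sum is $O(1)$. So for large $L$ the roots are real and simple, and
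$$
0<r_1<\tau_2<r_2<\dots<\tau_d<r_d .
$$
The polynomial $G$ is radial, and
$$1_\Omega=\chi_G-\sum_{i\ge2}1_{\{|x|<\tau_i\}}$$
almost everywhere. Balls correspond to radial polynomials of degree one, so $\Omega$ is universal.

Next we compute the moments. The coefficients $b_1,\dots,b_n$ are constant, and $\deg b_j\le j-n$ for $j>n$. Put $b_j=0$ for $j>d$. By Newton's identities, $p_s+sb_s$ is a combination of products of at least two coefficients whose indices sum to $s$. For $s>n$ each such product has degree less than $s-n$. With $s=k+n$, the trace formula therefore becomes linear in the coefficients:
\begin{equation}\label{linear}
\Lambda_G(h_k)=-\int_Sb_{k+n}h_k\,d\omega,\qquad k\ge1 .
\end{equation}
This equals $\int_SY_kh_k\,d\omega$ for $k\le K$ and is zero for $k>K$. The subtracted balls do not contribute to these moments.

Finally, $p_n$ involves only $b_1,\dots,b_n$, so $p_n=\sum\rho_i^n$. The volume of $\Omega$ is therefore $\sigma d\rho_1^n/n=M$. $\Box$

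\medskip
Thus the Newtonian potential of $\Omega$ outside its outer surface is the prescribed multipole. By (\ref{linear}), it does not change if small non-constant harmonics of degree less than $j-n$ are added to the $b_j$. Taking $K\ge2$ and all $Y_k=0$, we obtain continuous families of non-spherical homogeneous algebraic bodies that attract exterior points exactly as a point mass.

\section{Riesz Potential, Classification of Universal Densities}

For an irreducible radial polynomial $G\ne r$, let $X_G$ be the closure of
$$\{r\omega:\ \omega\in\mathbb C^n,\ q(\omega)=1,\ r\ne0,\ G(\omega,r)=0\}.$$
It contains $v_G$, and $X_{G^-}=X_G$. The {\it Kelvin image} of a hypersurface is the closure of its image under $x\mapsto x/q(x)$.

\medskip\noindent{\bf Theorem 2.} {\it A step density $\chi$ is universal with given nodes if and only if, for all polynomials $\phi$,
\begin{equation}\label{main}
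\int\chi\phi\,dx=\sum_\nu c_\nu\,\Lambda_{G_\nu}\big(\phi(a_\nu+\cdot)\big).
\end{equation}
Here the sum is finite, the $c_\nu$ are constants, the $G_\nu$ are radial polynomials, and each $a_\nu$ is one of the nodes.

In that case the $G_\nu$ can be chosen irreducible, so that:

(i) $a_\nu+X_{G_\nu}$ is an irreducible component of $X$, and the Kelvin image of $X_{G_\nu}$ does not meet the cone $q=0$;

(ii) $\partial\chi$ is homologous to $\sum c_\nu(a_\nu+v_{G_\nu})$ in $H_{n-1}(X,\mathbb C)$.}

\medskip\noindent{\it Proof.} Sufficiency was shown in Section 3. For necessity, let $\Lambda$ be one of the functionals of Lemma 1, and move its node to the origin.

\medskip\noindent{\it Step 1: the Riesz potential.} Put $\zeta=x/|x|^2$, $\rho=1/|x|$ and $\omega=x/|x|$. The expansion of the Poisson kernel \cite{ABR} gives, for large $x$,
$$
|x-y|^{-n}=\rho^n\sum_{m,k\ge0}q(\zeta)^m|y|^{2m}Z_k(\zeta,y).
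$$
Here $Z_k$ is the zonal harmonic that reproduces $h_k$ with respect to $d\omega/\sigma$. Apply $\Lambda$ in the variable $y$, term by term. We get a formal series
\begin{equation}\label{V}
V=\rho^nW(\zeta)=\sum_s\rho^sV_s(\omega),\qquad W=\sum_{m\ge0}q(\zeta)^mw_m(\zeta).
\end{equation}
By (\ref{one}), every $w_m$ is a {\it polynomial}. The coefficient $V_s$ contains only harmonics of degrees $k=s-n-2m$ with $m\ge0$, and
\begin{equation}\label{Vs}
\frac1\sigma\int_SV_sh_k\,d\omega=\Lambda(|y|^{2m}h_k).
\end{equation}

\medskip\noindent{\it Step 2: the gradient is algebraic.} We apply the device of \cite{KR} to the boundary. By (\ref{stokes}),
$$
F(x)\,\frac{\partial V}{\partial x_i}=-\Lambda\left(\frac{\partial}{\partial y_i}\,\frac{F(x)-F(y)}{|x-y|^n}\right).
$$
Write $F(x)-F(y)=\sum_l(x_l-y_l)F_l(x,y)$ with polynomials $F_l$ of degree less than $\deg F$. The function $(x_l-y_l)|x-y|^{-n}$ is harmonic in $y$. So the kernel on the right, and each term of its expansion at large $x$, is $(\deg F)$-harmonic in $y$. On such functions $\Lambda$ is one fixed point functional at $0$. The right-hand side is therefore a polynomial in $x$ divided by $|x|^{n+2l}$, for some $l$.

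In the variable $\zeta$ we have
$$
dV=\rho^{n-2}\sum_iB_i\,d\zeta_i,\qquad B_i=q\,\partial_iW+n\zeta_iW .
$$
We have shown that the $B_i$ are rational functions. Off the cone $q=0$ they have at most simple poles, which lie on the Kelvin image of $X$.

\medskip\noindent{\it Step 3: the poles avoid the cone.} Write $B_i=B'/B''$ in lowest terms. By (\ref{V}), $B_i$ is congruent to a polynomial modulo every power of $q$. So $B'$ lies in the polynomial ideal $(B'',q^m)$ for every $m$.

By Krull's intersection theorem, $(1+qf)B'\in(B'')$ for some polynomial $f$. Hence $B''$ divides $1+qf$ and has no zeros on the cone.

\medskip\noindent{\it Step 4: residues.} Regard $dV$ as a closed rational $1$-form on the normal affine cone
$$Y=\{(\zeta,\rho)\in\mathbb C^{n+1}:\rho^2=q(\zeta)\}.$$
On the smooth part $\rho\ne0$ it has simple poles along finitely many irreducible divisors $D$. Since the form is closed, its residue along $D$ is a constant, which we denote by $-\sigma c_D$.

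By Step 3, the closure of $D$ in $Y$ does not meet $\{\rho=0\}$. In particular it avoids the vertex and is a Cartier divisor. A normal graded domain with degree zero part $\mathbb C$ has trivial Picard group \cite[\S10]{F}. So $D$ is the divisor of a polynomial $g_D(\zeta,\rho)$.

This polynomial has no zeros on the lines that make up $\{\rho=0\}$, and so is constant there. We may normalize it as $g_D=1+\rho f_D$. Then
$$
g_D(\rho\omega,\rho)=1+\sum_{j=1}^db_j(\omega)\rho^j,\qquad \deg b_j<j,\quad b_d\not\equiv0 .
$$
These $b_j$ define an irreducible radial polynomial $G_D$ that satisfies (i), and
$$g_D(\rho\omega,\rho)=\prod_i(1-\rho r_i(\omega)).$$

The form $dV+\sigma\sum c_D\,d\log g_D$ is regular for $\rho\ne0$. Its $d\rho$ component in the coordinates $(\omega,\rho)$ is therefore a Laurent polynomial in $\rho$. Hence
$$V_s=\frac\sigma s\sum_Dc_D\,p_s^D\qquad\text{for all large }s,$$
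where $p_s^D$ are the power sums of $G_D$. By (\ref{trace}) and (\ref{Vs}), the functional $\Lambda-\sum c_D\Lambda_{G_D}$ annihilates all homogeneous polynomials of large degree. So it is a point functional at $0$.

\medskip\noindent{\it Step 5: the remainder vanishes.} Summing over the nodes, we obtain (\ref{main}) up to a sum $\mu$ of point functionals. The cycle
$$z=\partial\chi-\sum c_\nu(a_\nu+v_{G_\nu})$$
lies in $X$ and satisfies $\int_z\beta=\mu(d\beta/dx)$ for every polynomial $(n-1)$-form $\beta$.

Let $E$ be the union of the nodes and the intersection of $X$ with a closed ball containing $z$. This compact semialgebraic set is polynomially convex. Any class in $H^{n-1}(X,\mathbb C)$ defines a class on $E$, which extends to an open polynomial polyhedron containing $E$.

On such a polyhedron, every complex cohomology class is represented by a closed holomorphic form, and every holomorphic form is a locally uniform limit of polynomial forms \cite[\S2.7]{Ho}. Let $\beta$ represent our class and let $\beta_l\to\beta$ be polynomial forms. Then
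$$
\int_z\beta=\lim\mu(d\beta_l/dx)=\mu(d\beta/dx)=0 .
$$
So $z$ is null-homologous in $X$, which is (ii).

Holomorphic $n$-forms vanish on $X$. By the Stokes theorem, all polynomial forms therefore have zero integral over $z$. Thus $\mu=0$. $\Box$

\medskip
We shall also need the Riesz potential of $\Lambda_G$ itself. By (\ref{trace}), (\ref{deg}) and (\ref{Vs}), for large $s$,
$$V_s=\frac\sigma{2s}\big(p_s(\omega)+(-1)^{s-n}p_s(-\omega)\big).$$
Summing over $s$, with $r=|x|$, we get
\begin{equation}\label{closed}
V=-\frac\sigma2\left(\log\frac{G(\omega,r)}{r^d}+(-1)^n\log\frac{G^-(\omega,r)}{r^d}\right)+\text{a polynomial in }\omega,\ \frac1r .
\end{equation}
Together with (\ref{main}), this shows that the exponential transform $\exp(-2V/\sigma)$ of \cite{GP} is an elementary function near infinity for every universal step density.

\section{Bodies with Connected Boundary}

In this section and the next, a {\it body} is a bounded open set lying on one side of its boundary, where the boundary is a compact real-analytic hypersurface contained in an algebraic one. We take for $F$ the minimal polynomial vanishing on the boundary. Each connected component of the boundary lies in one irreducible component of $X$, and that component has a real equation.

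\medskip\noindent{\bf Lemma 2.} {\it Suppose a component of $X$ with real equation $F_1=0$ occurs in (\ref{main}) with the node $a$. Then, up to a constant factor,
$$F_1=|x-a|^{2N}+\text{terms of degree at most }2N-2$$
for some $N\ge1$. In particular, $F_1$ determines $a$.}

\medskip\noindent{\it Proof.} Let $a=0$. By (i), the real polynomial defining the Kelvin image is a non-zero constant on the cone. We may write it as $1+\sum_{j\ge1,\,k\ge0}q^jh_{jk}$, with $h_{jk}$ harmonic and homogeneous of degree $k$.

Let $N$ be the largest value of $j+k$ that occurs. Inverting back gives
$$q^N+\sum q^{N-j-k}h_{jk}.$$
This real polynomial is prime to $q$, so it is proportional to $F_1$. The terms of the sum have degrees $2N-2j-k\le2N-2$. $\Box$

\medskip\noindent{\bf Corollary.} {\it Let $\Omega$ be a universal body with connected boundary. Then all its quadrature identities hold with a single node $a\in\Omega$. If the identity for harmonic polynomials contains no derivatives, $\Omega$ is a ball. If $n=2$, $\Omega$ is a polynomial image of the disc.}

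\medskip\noindent{\it Proof.} The variety $X$ is irreducible, so by Lemma 2 only one node $a$ occurs in (\ref{main}). The exterior of $\Omega$ is connected, and the potential of $\Omega$ there is a non-zero multipole at $a$. The gradient of the potential is bounded, so $a\in\Omega$.

Suppose the identity contains no derivatives. By Lemma 1 and its proof, the multipole is then a point mass, and the classical argument applies (cf.\ \cite{ASZ}). The difference between the potential of $\Omega$ and that of the point mass vanishes outside $\Omega$. Its angular derivatives about $a$ are harmonic in $\Omega$ and vanish on the boundary. So the difference is radial, and so is $1_\Omega$.

Finally, a simply connected plane domain with a one-point quadrature identity has a polynomial Riemann map \cite{AS}. $\Box$

\medskip
Conversely, let $D$ be a polynomial image of the disc with $z(0)=0$. On the boundary, $z$ vanishes at $w=0$ and $\bar z$ has a pole of fixed order there, as functions of the parameter $w$. The residue calculation of \cite{L} then gives $\int_D|z|^{2m}z^k=0$ for large $k$. So in the plane the domains of \cite{L} are exactly the universal bodies with connected boundary.

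\section{Odd Dimensions}

Call a node $a$ {\it non-degenerate} if the lowest homogeneous term of $F(a+x)$ has no real zeros $x\ne0$. This holds whenever $F(a)\ne0$, in particular for an interior node when $F$ has no real zeros off the boundary. It also holds for the sextic shell of Section 3, where the lowest term is $\beta^2|x|^2-\epsilon^2x_1^2$.

\medskip\noindent{\bf Theorem 3.} {\it Let $n$ be odd, and let $\Omega$ be a universal body with non-degenerate nodes. Then, almost everywhere,
$$
1_\Omega(x)=\sum_\nu\chi_{G_\nu}(x-a_\nu),
$$
where the $G_\nu$ are hyperbolic radial polynomials and the $a_\nu$ are nodes. If $\partial\Omega$ is connected, $\Omega$ is a ball.}

\medskip\noindent{\it Proof.} Let $X_\nu$ be the irreducible components of $X$. Let $\gamma_\nu$ be the part of the oriented boundary made of the connected components lying in $X_\nu$. It bounds a non-zero integer step density $\chi_\nu$, and $1_\Omega=\sum\chi_\nu$.

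By Lemma 2 and (\ref{sign}), we may arrange that at most one term of (\ref{main}) belongs to each $X_\nu$. We may also assume $G_\nu\ne G_\nu^-$, since otherwise $v_{G_\nu}=0$.

\medskip\noindent{\it Step 1: lifting the cycles.} If $X_\nu$ carries a term, let $X_\nu^+$ be the closure of
$$\{(a_\nu+r\omega,r):\ q(\omega)=1,\ r\ne0,\ G_\nu(\omega,r)=0\}\subset\mathbb C^{n+1}.$$
The projection $X_\nu^+\to X_\nu$ is finite. It is birational because $G_\nu\ne G_\nu^-$. If $X_\nu$ carries no term, put $X_\nu^+=X_\nu$ and $c_\nu=0$.

The cycle $a_\nu+v_{G_\nu}$ has an obvious lift $\hat v_\nu$ to $X_\nu^+$. By non-degeneracy, no node lies on $\partial\Omega$. So each component of $\gamma_\nu$ lifts by one of the analytic formulas $r=\pm|x-a_\nu|$. Call the resulting cycle $\hat\gamma_\nu$.

The finite map from the disjoint union $\hat X$ of the $X_\nu^+$ to $X$ is an isomorphism outside a subvariety $Z\subset X$ of dimension at most $n-2$. Let $\hat Z$ be its preimage. An affine variety has no homology above its complex dimension \cite{Ha}, so $H_{n-1}(\hat Z)=0$. Hence the map
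$$H_{n-1}(\hat X)\to H_{n-1}(\hat X,\hat Z)\cong H_{n-1}(X,Z)$$
is injective. It factors through $H_{n-1}(X)$, so (ii) gives
\begin{equation}\label{hom}
\hat\gamma_\nu\sim c_\nu\hat v_\nu\quad\text{in }X_\nu^+
\end{equation}
for each $\nu$ separately.

In particular, the moments of $\chi_\nu$ are given by the $\nu$th term of (\ref{main}). Since $\chi_\nu\ne0$, we have $c_\nu\ne0$. We now fix $\nu$, drop the index, and put $a=0$.

\medskip\noindent{\it Step 2: the coefficient.} The Riesz potential $\int\chi(y)|x-y|^{-n}dy$ equals $c$ times (\ref{closed}) near infinity. By analytic continuation, its gradient is given by the same formula throughout the unbounded component of $\mathbb R^n\setminus\gamma$, away from $0$.

Let $x$ approach a generic point of $\gamma$ from this component, and let $\delta$ be its distance from $\gamma$. Since $\chi$ jumps by $\pm1$, the potential is asymptotic to $\pm(\sigma/2)\log\delta$. Exactly one of $G$ and $G^-$ vanishes at the limit point, and it does so to first order. Hence $c=\pm1$. Replacing $G$ by $G^-$ if necessary, we may assume $c=1$.

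\medskip\noindent{\it Step 3: the degree.} The coefficient $b_d$ has no zeros on $S$. Indeed, suppose $b_d(\omega_0)=0$ with $\omega_0\in S$. Then $X$ contains points $r\omega$ with $r\ne0$, $r\to0$ and $\omega\to\omega_0$. The lowest term of $F$ would then vanish at $\omega_0$.

Let $\mathcal Q\subset\mathbb{CP}^n$ be the smooth quadric $r^2=q(x)$, whose real locus is $S$. Define
$$\pi:X^+\setminus\{0\}\to\mathcal Q,\qquad \pi(x,r)=[x:r].$$
Choose a compact tubular neighborhood $U$ of $S$ in the affine part of $\mathcal Q$ on which $b_d\ne0$. Over $U$ the roots of $G$ are bounded and bounded away from zero. So $\pi^{-1}(U)$ is a compact subset of $X^+\setminus\{0\}$.

By excision, the pullback of the Thom class of $S$, supported in $U$, defines a class in $H^{n-1}(X^+)$. On a cycle lying over $S$, its value is the degree of $\pi$ on that cycle times the self-intersection number of $S$. The normal bundle of $S$ is isomorphic to its tangent bundle, so this number is the Euler characteristic of $S$ up to sign. {\it It is non-zero because $n$ is odd.}

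Both cycles in (\ref{hom}) lie over $S$, and $\hat v$ has degree $d$. Therefore $\hat\gamma$ has degree $d$ as well.

\medskip\noindent{\it Step 4: all roots are real.} Over a generic $\omega\in S$, the points of $\hat\gamma$ are among the $d$ points $(r_i\omega,r_i)$. Each has real $r_i$ and contributes $\pm1$ to the degree. So all $d$ points occur, and each contributes $+1$.

By continuity $G$ is hyperbolic, and $\gamma=v_G$ as cycles. Hence $\chi=\chi_G$.

If $\partial\Omega$ is connected, there is only one $\nu$, and $r$ has constant sign on $\hat\gamma$. Then $1_\Omega=\chi_G=\pm d$ near the node, so $d=1$. Thus $G=r+b_1$ with $b_1$ constant, and $\Omega$ is a ball. $\Box$

\medskip
The theorem fails in every even dimension. Let $D$ be the image of the unit disc under $z=w+\epsilon w^2$, with $0<\epsilon<1/2$. Its complexified boundary
$$(z,\bar z)=(w+\epsilon w^2,\ w^{-1}+\epsilon w^{-2})$$
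does not contain the origin, so the node is non-degenerate. This settles $n=2$.

For $n=2\lambda+2\ge4$, rotate $D$ about its axis, as in \cite{K}. The integral of $|x|^{2m}h_k$ over the resulting body is a multiple of
$$
\int_D|z|^{2m+k+2\lambda}\sin^{2\lambda}\theta\;C_k^\lambda(\cos\theta)\,dA,\qquad z=|z|e^{i\theta}.
$$
By the orthogonality of the Gegenbauer polynomials $C_k^\lambda$, the angular factor contains only frequencies $j\ge k$. The integrand is therefore a combination of $|z|^{2i}\operatorname{Re}z^j$ with $i\le m+\lambda$ and $j\ge k$. So the integral vanishes for large $k$. The body is universal, its boundary is connected, and $F(0)\ne0$, but it is not a ball.

\section{Conclusion}

Radial polynomials play in $\mathbb R^n$ the role that polynomial conformal maps play in the plane. They solve the inverse problem for every point multipole of positive mass, they give quadrature identities in all media with polynomial intertwining operators, and they account for the moments of every universal step density.

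Two questions are not settled here. We have not removed the non-degeneracy condition from the last assertion of Theorem 3, except when the harmonic identity contains no derivatives. Also, Step 2 in the proof of Theorem 2 requires polyharmonic functions. It therefore does not decide whether the ball is the only algebraic quadrature domain in $\mathbb R^3$ for harmonic functions alone.

\end{document}
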